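\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Logarithmic Scrambling in Many Body Localization Beyond the Solvable Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many body localized (MBL) chains, the power law decay of the out-of-time-ordered correlator (OTOC) and the logarithmic growth of entanglement have been derived from Hamiltonians whose terms commute. We prove both laws for random Ising couplings of decay length $\xi$ added to an arbitrary Hamiltonian, provided the chain stays localized. If most spins are close to localized integrals of motion, the OTOC across a gap of $x$ sites is at most $2^{x-(1-\epsilon)\xi\ln t}$ with high probability. This exponent is optimal. If merely a nonzero autocorrelation survives, the mean operator entanglement is still at least a constant times $\ln t$. For a transverse field chain whose localization is known under limited level attraction, the same assumption gives upper and lower entropy bounds that are both of order $\xi\ln t$.
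\end{abstract}

\maketitle

\emph{Introduction}
The speed at which a quantum system hides local information can be read from the OTOC $\langle W(t)VW(t)V\rangle$ \cite{LO,MSS}. Its average over Pauli strings $W$ and $V$ is, up to normalization, a purity of the evolution operator \cite{Hosur}. Decay of the OTOC is therefore equivalent to growth of a second R\'enyi entropy.

In an MBL chain both are slow. Logarithmic entanglement growth was seen numerically \cite{numerics} and attributed to dephasing between local integrals of motion, or l-bits \cite{lbits}. Chen \cite{Chen} identified the l-bits with the physical spins and kept random two-spin couplings of decay length $\xi$. The resulting OTOC decays as $2^{-\xi\ln t}$, with the same exponent for different disorder distributions. Related calculations appear in Ref.~\cite{parallel}, and \v{Z}nidari\v{c} \cite{Znidaric} found the subleading correction to the entropy in this model.

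These calculations start from commuting terms. Once a transverse field is present, the couplings between l-bits become unknown functions of the disorder. Rigorous work bounds them from above \cite{Imbrie,DHH}, and such bounds imply at most logarithmic entanglement growth \cite{KCA,Borgnia}. An upper bound, however, does not distinguish MBL from Anderson localization. In the other direction, Huang \cite{Huang} proved that generic finite chains reach a volume law at late times, without a growth rate. We know of no proof of a logarithmic lower bound at infinite temperature for a non-solvable MBL chain.

Does the power law survive when the terms no longer commute? How much localization is needed to force it? Here we keep the random couplings of Ref.~\cite{Chen} and add an arbitrary Hamiltonian. We find that deep in the localized phase the OTOC decays at least as fast as in the solvable model, up to an arbitrarily small loss in the exponent (Theorem 1). Any nonzero memory already forces logarithmic entanglement growth (Theorem 2). Combined with the localization theorem of De Roeck, Hannani and Huveneers \cite{DHH}, this gives a two-sided logarithmic law in a microscopic chain (Theorem 3).

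The l-bit couplings are never computed. We use instead that a coupling of range below $\xi\ln t$ can be shifted by $1/t$ with almost no change in its distribution, and we average over such shifts.

\emph{Model}
Consider spins $\frac12$ on a finite interval of $\mathbb Z$, cut between sites $0$ and $1$, with
\begin{equation}
H=H_0+\sum_{i<j}J_{ij}Z_iZ_j .
\label{H}
\end{equation}
Here $H_0$ is any Hermitian operator, possibly random. The $J_{ij}$ are independent of each other and of $H_0$, and their densities obey
\begin{equation}
\int|\rho_{ij}(J+s)-\rho_{ij}(J)|\,dJ\le |s|\,e^{(j-i)/\xi}.
\label{TV}
\end{equation}
In a suitable time unit, this holds for $J_{ij}=J^0_{ij}e^{-(j-i)/\xi}$ whenever the $J^0_{ij}$ share a density of bounded variation. The uniform, Gaussian and two-sided exponential laws are examples. For a product of densities, the $L^1$ changes in Eq.~(\ref{TV}) add. We set
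\begin{equation}
L=\lfloor \xi\ln(t/\ln^2t)\rfloor
\end{equation}
and assume that the chain contains the window $[1-L,L]$. All estimates are uniform in the chain length.

Each spin may carry an ancilla qubit on which $H$ does not act. The initial state $\psi=\otimes_i\psi_i$ is a product over sites and does not depend on the disorder. Let $p_i(\pm)$ be the probability of $Z_i=\pm1$ in $\psi_i$, and put
\[
q=\max_i\,[p_i(+)^2+p_i(-)^2]\ge\tfrac12 .
\]
Let $\mathcal P$ be the purity of $e^{-\ii Ht}\psi$ on the spins $i\le0$ together with a fixed set of ancillas. When that set is also $i\le0$, we write $S_2=-\log_2\mathcal P$, and $S_1$ for the von Neumann entropy in bits. If every $\psi_i$ is the Bell pair $(|00\rangle+|11\rangle)/\sqrt2$, then $q=\frac12$. The evolved state is then the Choi state, and $S_1,S_2$ are operator entanglement entropies.

Write $\langle\cdot\rangle$ for the normalized trace. Let $f_x(t)$ be the average of $\langle W(t)VW(t)V\rangle$ over Pauli strings $W$ on $i\le0$ and $V$ on $i>x$. The identity of Ref.~\cite{Hosur} reads
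\begin{equation}
f_x(t)=2^x\,\mathcal P ,
\label{otoc}
\end{equation}
where $\mathcal P$ refers to the Choi state and includes the ancillas $i\le x$.

Localization enters Theorem 1 through one parameter $\delta$. Let $\mathcal G_\delta$ be the following event. There is a set $G$ containing all but at most $\delta L$ sites of the window. For $i\in G$ there are Hermitian operators $\tau_i$ with $\tau_i^2=1$, which commute with each other and with $H$, and satisfy
\begin{equation}
\|\tau_i-Z_i\|\le\delta,\qquad \|[\tau_i,Z_j]\|\le\delta^{|i-j|}\quad(j\ne i).
\label{good}
\end{equation}
No l-bits are assumed outside $G$, so resonant regions are allowed.

\emph{Analytical Bound for OTOC}
In the solvable model the purity is a sum over two spin configurations $z,z'$, with phases $t\sum_{i\le0<j}J_{ij}(z_i-z_i')(z_j-z_j')$. A term is suppressed when the configurations differ at both ends of a bond in
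\[
T=\{(i,j):\ i\le0<j,\ j-i\le L\}.
\]
We now derive a bound of the same form for Eq.~(\ref{H}).

Fix a realization in $\mathcal G_\delta$ and a number $\lambda\ge1$, and suppose that $\eta:=6\delta e^{9\lambda}\le1$. For $z\in\{\pm1\}^G$ define
\[
P_z=\prod_{i\in G}\frac{1+z_iZ_i}{2},\qquad N_z=\sum_{i\in G}\frac{1-z_i\tau_i}{2}.
\]
The conserved operator $N_z$ counts the l-bits that disagree with $z$.

First we show that for all sites $j$ and all $|s|\le3\lambda$,
\begin{equation}
\|e^{sN_z}Z_je^{-sN_z}-Z_j\|\le\eta .
\label{conj}
\end{equation}
The conjugation is a product of commuting maps $\mathcal A_i(O)=e^{-sz_i\tau_i/2}Oe^{sz_i\tau_i/2}$. Each has norm at most $e^{|s|}$ and obeys $\|\mathcal A_i(O)-O\|\le e^{|s|}\|[\tau_i,O]\|$. Order the sites $i_1,i_2,\dots$ of $G$ by distance from $j$, and write
\[
\prod_k\mathcal A_{i_k}-1=\sum_k\mathcal A_{i_1}\cdots\mathcal A_{i_{k-1}}(\mathcal A_{i_k}-1).
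\]
A site at distance $r$ has $k\le2r+1$. By Eq.~(\ref{good}), the left side of Eq.~(\ref{conj}) is at most $2\delta e^{|s|}+2\sum_{r\ge1}\delta^re^{(2r+1)|s|}\le\eta$.

Next, the spin configuration nearly fixes the l-bits:
\begin{equation}
\|e^{sN_z}P_z\|\le e^{2s\eta L},\qquad 0\le s\le3\lambda .
\label{static}
\end{equation}
Indeed, any vector $\zeta(s)=e^{sN_z}P_z\phi$ is an eigenvector of $e^{sN_z}Z_ie^{-sN_z}$ with eigenvalue $z_i$. Hence $\|(\tau_i-z_i)\zeta\|\le2\eta\|\zeta\|$, and
\[
\frac{d}{ds}\ln\|\zeta\|=\frac{\langle\zeta|N_z|\zeta\rangle}{\|\zeta\|^2}\le2\eta L .
\]

Let $d(z,z')$ be the Hamming distance. Since $N_z\ge d(z,z')-N_{z'}$, Eq.~(\ref{static}) gives $\|e^{-\lambda N_z}P_{z'}\|\le e^{-\lambda d(z,z')+2\lambda\eta L}$. Expanding $\psi=\sum_{z'}P_{z'}\psi$ then yields
\begin{equation}
\|e^{-\lambda N_z}\psi\|\le e^{2\lambda\eta L}\,w(z),\qquad w(z)=\prod_{i\in G}\Big(\sqrt{p_i(z_i)}+e^{-\lambda}\Big).
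\label{init}
\end{equation}

Now we shift the couplings. For a complex $L\times L$ matrix $v$ supported on $T$, put
\[
K(v)=\sum_Tv_{ij}Z_iZ_j,\qquad U(v)=e^{-\ii Ht-\ii K(v)} .
\]
For real $v$ this is the evolution with couplings $J+v/t$. Let $v$ be real, with spectral norm $\|v\|$. Let $u$ be real and supported on the bonds of $T$ with both ends in $G$, with $|u_{ij}|\le\lambda/L$. Writing $u[z]=\sum u_{ij}z_iz_j$, we claim
\begin{equation}
\|P_zU(v+\ii u)\psi\|\le w(z)\exp\big\{u[z]+\eta L(3\|v\|+14\lambda)\big\}.
\label{key}
\end{equation}

To prove this, take $0\le s\le1$, set $\beta=\lambda(1+2s)$, and consider
\[
\zeta(s)=e^{-\beta N_z}e^{s[-\ii Ht-\ii K(v)+K(u)]}\psi .
\]
Because $N_z$ commutes with $H$,
\[
\dot\zeta=[-2\lambda N_z-\ii Ht-\ii\tilde K(v)+\tilde K(u)]\zeta ,\qquad \tilde K=e^{-\beta N_z}Ke^{\beta N_z}.
\]
Multiplying a row of operators, the matrix $v$ and a column of operators shows that $\|\sum v_{ij}A_iB_j\|\le L\|v\|\max\|A_i\|\max\|B_j\|$. With Eqs.~(\ref{good}) and (\ref{conj}) and $\|u\|\le\lambda$, this gives
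\[
\|\tilde K(v)-K(v)\|\le3\eta L\|v\|,\qquad \Big\|\tilde K(u)-\sum u_{ij}\tau_i\tau_j\Big\|\le6\eta\lambda L .
\]
Flipping one entry of $z$ changes $u[z]$ by at most $2\lambda$, so $\sum u_{ij}\tau_i\tau_j\le u[z]+2\lambda N_z$. The terms in $N_z$ cancel, leaving
\[
\frac{d}{ds}\ln\|\zeta\|\le u[z]+3\eta L\|v\|+6\eta\lambda L .
\]
Finally, $P_zU(v+\ii u)\psi=P_ze^{3\lambda N_z}\zeta(1)$, and Eqs.~(\ref{static}) and (\ref{init}) prove Eq.~(\ref{key}).

Let the $v_{ij}$ on $T$ be independent centered Gaussians of variance $\lambda/L$. Let $F$ swap, between two copies, the region that defines $\mathcal P$. With $\Phi(v)=U(v)\psi\otimes U(v)\psi$,
\[
\mathcal P(J+v/t)=\sum_{z,z'}M_{zz'}(v),\qquad M_{zz'}(v)=\langle\Phi(\bar v)|F\,(P_z\otimes P_{z'})|\Phi(v)\rangle .
\]
Each $M_{zz'}$ is entire and grows at most exponentially. We may therefore shift the Gaussian contour:
\[
|\E_vM_{zz'}(v)|\le e^{L\sum u_{ij}^2/2\lambda}\,\E_v|M_{zz'}(v+\ii u)| .
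\]
Moving the projectors through $F$ turns $z,z'$ into the configurations $\tilde z,\tilde z'$ with exchanged left halves. Apply Eq.~(\ref{key}) to the two kets with $u$ and to the two bras with $-u$. The four weights multiply to $w(z)^2w(z')^2$, and the exponent contains
\[
u[z]+u[z']-u[\tilde z]-u[\tilde z']=\sum u_{ij}(z_i-z_i')(z_j-z_j') .
\]
Choose $u_{ij}=-\lambda(z_i-z_i')(z_j-z_j')/4L$. Let $n(z,z')$ count the bonds of $T$ with both ends in $D=\{i\in G:z_i\ne z_i'\}$. The last display then equals $-4\lambda n/L$, while the contour shift costs $e^{\lambda n/2L}$.

It remains to average $e^{12\eta L\|v\|}$. A full $L\times L$ Gaussian matrix with this variance has mean norm at most $2\sqrt\lambda$ \cite{DS}. By Jensen's inequality the same holds for $v$. Gaussian concentration \cite{DS} then gives $\E_ve^{y\|v\|}\le e^{2y\sqrt\lambda+y^2\lambda/2L}$ for $y\ge0$. Collecting the factors, we arrive at
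\begin{equation}
\E_v\,\mathcal P(J+v/t)\le e^{152\eta\lambda L}\sum_{z,z'}w(z)^2w(z')^2\,e^{-3\lambda n(z,z')/L}.
\label{main}
\end{equation}
The Hamiltonian has dropped out of the right side.

\emph{Universal power law decay of OTOC}
We can now extract the decay law from Eq.~(\ref{main}).

\medskip\noindent\textbf{Theorem 1.} \emph{For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$, such that}
\begin{equation}
\Prob\Big[\mathcal P>(2^{\epsilon}q)^{\xi\ln t}\Big]\le\Prob[\mathcal G_\delta^{\,c}]+o(1)\qquad(t\to\infty),
\label{thm1}
\end{equation}
\emph{uniformly in $H_0$ and $\psi$. In particular, for each $x\ge0$, except with this probability,}
\begin{equation}
f_x(t)\le2^{\,x-(1-\epsilon)\xi\ln t}.
\label{law}
\end{equation}

The weight $w(z)^2w(z')^2$ factorizes over sites. Put $\kappa=60e^{-\lambda}$. At one site the total weight of all pairs $(z_i,z_i')$ is at most $1+\kappa$. The weight of the pairs with $z_i=z_i'$ is at most $q(1+\kappa)$.

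Let $k=\lceil L/\sqrt\lambda\rceil$. Terms with $n\ge k^2$ carry a factor $e^{-3\lambda n/L}\le e^{-3L}\le q^L$. Suppose instead that $n<k^2$. Take the largest integer $a\in[0,L]$ for which $(-a,0]$ contains fewer than $k$ sites of $D$. If $a<L$, then $[-a,0]$ contains $k$ such sites, and $T$ joins each of them to every site of $[1,L-a]$. The latter interval must then contain fewer than $k$ sites of $D$.

Thus, whether or not $a<L$, the $L$ sites of $(-a,L-a]$ include fewer than $2k$ sites of $D$. At least $L-2k-\delta L$ of them lie in $G$ and have $z_i=z_i'$. Summing over $a$ and over the positions of the disagreements, we bound the sum in Eq.~(\ref{main}) by
\[
(1+\kappa)^{2L}q^L\Big[1+(L+1)\,2^{2k+\delta L}\sum_{j<2k}\binom Lj\Big].
\]
Choose first $\lambda$ large and then $\delta$ small. For all large $L$ and every realization in $\mathcal G_\delta$ we obtain
\[
\E_v\mathcal P(J+v/t)\le2^{\epsilon L/3}q^L .
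\]
By Markov's inequality, $\mathcal P(J+v/t)\le2^{2\epsilon L/3}q^L$ except with probability $\Prob[\mathcal G_\delta^{\,c}]+2^{-\epsilon L/3}$.

The shift $v$ is independent of $J$ and $H_0$. By Eq.~(\ref{TV}), the $L^1$ distance between the laws of $J+v/t$ and $J$ is at most
\[
\frac{e^{L/\xi}}{t}\sum_T\E|v_{ij}|\le\frac{\sqrt\lambda\,L^{3/2}}{\ln^2t}\longrightarrow0 .
\]
Since $L=(1-o(1))\xi\ln t$, this proves Eq.~(\ref{thm1}). Equation~(\ref{law}) follows from Eq.~(\ref{otoc}). $\square$

The exponent cannot be improved. Let $H_0$ consist of longitudinal fields and let the $J^0_{ij}$ be bounded. Dropping the bonds across the cut that are longer than $L'=\xi\ln(t\ln^2t)$ changes the evolution by $o(1)$. What remains has operator Schmidt rank at most $2^{L'}$, so $f_0\ge(1-o(1))2^{-L'}$.

\emph{Logarithmic growth from memory alone}
We next drop the l-bits and assume only that the spins remember their initial values. Let $\ell=\lfloor\frac14\xi\ln t\rfloor$, $A=[1-\ell,0]$ and $B=[1,\ell]$, and define
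\begin{equation}
m(t)=\frac1{\ell^2}\sum_{i\in A,\,j\in B}\frac1t\int_0^t\E\,\langle Z_i(s)Z_j(s)\,Z_iZ_j\rangle\,ds .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{There is an absolute constant $c_0>0$ with the following property. Let $0<m\le1$ and $t\ge t_0(m,\xi)$. For every $H_0$ with $m(t)\ge m$, the operator entanglement obeys}
\begin{equation}
\E\,S_1(t)\ge c_0\,m\,\min\{1,m^2\xi\}\,\ln t .
\end{equation}

We will construct a vector that overlaps the Choi state and has very small purity. Regard vectors as functions $\phi(J)$ of the $\ell^2$ couplings between $A$ and $B$, which have joint density $\rho$. The remaining disorder is held fixed and averaged at the end. Implied constants depend only on $m$.

Call a real matrix $e$ a direction if $\sum|e_{ij}|\le1$. By Eq.~(\ref{TV}), the shift $J\to J+se/t$ changes $\rho$ by at most $|s|t^{-1/2}$ in $L^1$. The spectrum of $\phi$ along $e$ is the support of the Fourier transform of $s\mapsto\phi(J+se/t)$, with modes written as $e^{-\ii sr}$. Since $\|e^{-\ii Ht-\ii sK(e)}\|\le e^{|{\rm Im}\,s|}$, the Paley--Wiener theorem puts the spectrum of the evolution operator in $[-1,1]$ along every direction.

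Let $\chi$ be a constant plus a real smooth function of compact support. Write $\chi(r)=\int e^{-\ii sr}\nu_\chi(ds)$ and define the filter
\[
\chi_e\phi(J)=\int\phi(J+se/t)\,\nu_\chi(ds).
\]
It multiplies the mode $r$ by $\chi(r)$. Let $\mu_\phi$ be the positive measure on $\ell\times\ell$ matrices $\omega$ given by the squared norm of the Fourier transform of $\sqrt\rho\,\phi$, with modes $e^{-\ii t\,\omega\cdot J}$. Its mass is $\E\|\phi\|^2$. For bounded $\phi$,
\begin{equation}
\E\langle\chi_e\phi|\chi'_e\phi\rangle=\int\chi(e\cdot\omega)\chi'(e\cdot\omega)\,d\mu_\phi+O(t^{-1/2}).
\label{planch}
\end{equation}
To see this, expand both filters, and replace $\rho$ by the geometric mean of its shifts by $se/t$ and $s'e/t$. This costs $(|s|+|s'|)t^{-1/2}$ in $L^1$, which is integrable against $|\nu_\chi|\otimes|\nu_{\chi'}|$. After the replacement, Eq.~(\ref{planch}) is Plancherel's identity.

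Write the Choi state as $\Psi=2^{-\ell}\sum_{a,b}\phi_{ab}$. Here $\phi_{ab}$ is the unit vector whose ancillas in $A$ and $B$ have the $Z$ values $a,b\in\{\pm1\}^\ell$. Let $e^{ab}_{ij}=a_ib_j/\ell^2$, and denote averages over these labels by a bar. Choose $0\le\chi\le1$, supported in $[m/4,3]$ and equal to $1$ on $[m/2,2]$. Define
\[
g_{ab}=\chi_{e^{ab}}\phi_{ab},\qquad \Psi^\sharp=2^{-\ell}\sum_{a,b}g_{ab}.
\]

Memory makes the overlap large. Take $\chi'$ supported in $[-2,2]$, with $\chi'(r)=r$ near $[-1,1]$ and $\chi'(r)\le\max\{r,0\}$. It acts on $\phi_{ab}$ as $\ii\partial_s$. Duhamel's formula therefore gives
\[
\overline{\E\langle\phi_{ab}|\chi'_{e^{ab}}\phi_{ab}\rangle}=m(t).
\]
Put $\Omega=\overline{\int\chi(e^{ab}\cdot\omega)\,d\mu_{\phi_{ab}}}$. Since $2\chi\ge\chi'-m/2$ and $\chi^2\le\chi$, Eq.~(\ref{planch}) yields
\begin{equation}
\Omega\ge m/4-o(1),\qquad \E\langle\Psi|\Psi^\sharp\rangle=\Omega+o(1),\qquad \E\|\Psi^\sharp\|^2\le\Omega+o(1).
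\label{overlap}
\end{equation}

Now let $\|\cdot\|_p$ be the $\ell^p$ norm of the Schmidt coefficients across the cut. Matching the ancilla labels gives
\begin{equation}
\|\Psi^\sharp\|_4^4=\overline{\langle g_{a'b}\otimes g_{ab'}|F|g_{ab}\otimes g_{a'b'}\rangle}.
\label{four}
\end{equation}
Along $e=e^{ab}$, the factor $g_{ab}$ has spectrum in $[m/4,1]$. We show that the other three factors typically have spectrum close to zero along $e$.

Let $g$ be one of them. It is bounded, and it does not depend on at least one of the labels $a,b$. Its spectrum along each coordinate direction lies in $[-1,1]$. Applying Eq.~(\ref{planch}) to a filter that vanishes near $[-1,1]$ and equals $1$ outside $[-2,2]$, we get
\[
\mu_g\big(\max|\omega_{ij}|>2\big)=O(\ell^2t^{-1/2}).
\]
If $\max|\omega_{ij}|\le2$, then $e^{ab}\cdot\omega$ is a sum of the $\ell$ independent signs of the free label, with coefficients at most $2/\ell$ in size. By Hoeffding's inequality, $|e^{ab}\cdot\omega|\ge m/20$ has probability at most $2e^{-m^2\ell/3200}$.

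Choose $0\le\chi''\le1$, supported in $[-m/16,m/16]$ and equal to $1$ on $[-m/20,m/20]$. Equation~(\ref{planch}) gives
\[
\overline{\E\|g-\chi''_eg\|^2}=O\big(e^{-m^2\ell/3200}+\ell^2t^{-1/2}\big).
\]
Replace each of the three factors $g$ in Eq.~(\ref{four}) by $\chi''_eg$. On average this costs at most a constant times the square root of the last bound.

The resulting bounded function $Y(J)$ has no spectrum in $(-m/16,m/16)$ along $e$. It is annihilated by a filter supported in that interval and equal to $1$ at zero. Such a filter changes the mean of $Y$ by $O(t^{-1/2})$, so $\E Y=O(t^{-1/2})$. Hence, for a suitable constant $C_m$,
\begin{equation}
\E\|\Psi^\sharp\|_4^4\le\Delta:=C_m\big(e^{-m^2\ell/6400}+\ell t^{-1/4}\big).
\label{Delta}
\end{equation}

Split $\Psi=\Psi'+\Psi''$, where $\Psi'$ keeps the $R=\lceil\Delta^{-1/2}\rceil$ largest Schmidt coefficients. H\"older's inequality for Schatten norms gives
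\[
|\langle\Psi'|\Psi^\sharp\rangle|\le\|\Psi'\|_{4/3}\|\Psi^\sharp\|_4\le R^{1/4}\|\Psi^\sharp\|_4 ,
\]
whose mean tends to zero. Equation~(\ref{overlap}) and the Cauchy--Schwarz inequality then force $\E\|\Psi''\|^2\ge m/4-o(1)$. Every Schmidt weight in $\Psi''$ is at most $1/R$, so $S_1\ge\|\Psi''\|^2\log_2R$. Together with Eq.~(\ref{Delta}), this proves Theorem 2. $\square$

\emph{Transverse field chain}
Finally we apply Theorem 1 to
\begin{equation}
H=\sum_ih_iZ_i+\gamma\sum_ib_iX_i+\sum_{i<j}\gamma^{\,j-i+1}b_{ij}Z_iZ_j ,
\label{chain}
\end{equation}
with $h_i,b_i,b_{ij}$ independent and uniform on $[0,1]$. Equation~(\ref{TV}) holds with $\xi=1/\ln(1/\gamma)$ and time unit $2/\gamma$.

This chain belongs to the class treated in Ref.~\cite{DHH}. That work assumes limited level attraction (LLA): for every interval $I$ and every $s>0$, the smallest level spacing of $H$ restricted to $I$ is below $s$ with probability at most $C_0^{|I|}s^\nu$.

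\medskip\noindent\textbf{Theorem 3.} \emph{Fix $C_0,\nu,\epsilon>0$. Let $\gamma$ be small enough, and assume LLA with these constants for Eq.~(\ref{chain}). Then for every product state $\psi$, with probability tending to one as $t\to\infty$,}
\begin{equation}
\big(\log_2q^{-1}-\epsilon\big)\,\xi\ln t\le S_2(t)\le S_1(t)\le C_1\,\xi\ln t ,
\end{equation}
\emph{where $C_1$ depends only on $C_0$ and $\nu$. In particular, $2^{-C_1\xi\ln t}\le f_0(t)\le2^{-(1-\epsilon)\xi\ln t}$.}

\medskip
We use Theorem 1 and Corollaries 1 and 3 of Ref.~\cite{DHH}. For small $\gamma$ they provide a unitary $\mathcal U$, a random set of sites $\mathcal R$, and constants $c,\alpha>0$ and $C\ge1$ depending only on $C_0,\nu$, with four properties.

(a) $\mathcal R$ is the union of those intervals $I$ for which an event $\mathsf B_I$, determined by the disorder in $I$, occurs. Both $\Prob[\mathsf B_I]$ and $\Prob[|I\cap\mathcal R|\ge|I|/2]$ are at most $\gamma^{c|I|^\alpha}$.

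(b) If $O$ is supported on an interval $I$, then each of $\mathcal UO\mathcal U^\dagger$ and $\mathcal U^\dagger O\mathcal U$ is a sum of terms $O_{I'}$ supported on intervals $I'\supseteq I$, with $\sum_{I'}\gamma^{-c|I'\setminus(I\cup\mathcal R)|}\|O_{I'}\|\le C\|O\|$.

(c) $\mathcal U^\dagger H\mathcal U$ is a sum of diagonal terms $D_I$ supported on intervals. The terms with $|I|>1$ and $I\not\subseteq\mathcal R$ obey $\sum_{I\ni i}\gamma^{-c|I|}\|D_I\|\le C$ for every $i$.

(d) For $i\notin\mathcal R$, the diagonal entries of $\mathcal U^\dagger Z_i\mathcal U-Z_i$ are at most $C\gamma^c$ in size.

For the lower bound, put $\tau_i=\mathcal UZ_i\mathcal U^\dagger$. Call $i$ regular if $i\notin\mathcal R$ and every interval $(i,i+r]$ or $[i-r,i)$ in the chain has fewer than half of its sites in $\mathcal R$. For such a site, (b) gives
\[
\|[\tau_i,Z_j]\|\le2C\gamma^{c|i-j|/2}.
\]
It also shows that $\mathcal U^\dagger Z_i\mathcal U$ is within $C\gamma^c$ of a $2\times2$ matrix on site $i$. That matrix has norm at most $1+C\gamma^c$, and by (d) its diagonal is within $2C\gamma^c$ of that of $Z_i$. Its off-diagonal entries are therefore $O(\gamma^{c/2})$, and $\|\tau_i-Z_i\|=O(\gamma^{c/2})$. Thus Eq.~(\ref{good}) holds at regular sites once $\gamma$ is small.

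By (a), a site is irregular with probability at most $3\sum_{r\ge1}\gamma^{cr^\alpha}$, which is below $\delta/8$ for small $\gamma$. Now truncate the definition by using only events $\mathsf B_I$ and test intervals of length at most $r_0$. Truncated irregularity implies irregularity, and it is independent for sites more than $4r_0$ apart. By Chebyshev's inequality it affects at most $\delta L/2$ sites of the window, except with probability $O(r_0/L)$. By (a), the truncation changes the status of a site with a probability that vanishes as $r_0\to\infty$. Markov's inequality controls the number of such sites. Letting $L\to\infty$ and then $r_0\to\infty$ gives $\Prob[\mathcal G_\delta]\to1$, and Theorem 1 applies.

For the upper bound, put $n_0=\lceil14\xi\ln t/c\rceil$. For each site $-r$ with $r\ge n_0$, divide $(-r,0]$ into consecutive intervals $I_1,I_2,I_3$ of length at least $\lfloor r/3\rfloor$. By (a), with probability tending to one, all of these intervals have fewer than half of their sites in $\mathcal R$.

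Let $\sigma$ be a Pauli matrix at $-r$ and $V$ a unitary on the spins $i>0$. In $\mathcal U^\dagger\sigma\mathcal U$, drop the terms covering $I_1$. In $\mathcal U^\dagger V\mathcal U$, drop those covering $I_3$. In $\mathcal U^\dagger H\mathcal U$, drop those covering $I_2$. No remaining diagonal term meets both truncated operators, so they commute at all times. By (b) and (c),
\[
\|[\sigma(\pm t),V]\|\le C'(1+t)\gamma^{cr/7},
\]
where $C'$ does not depend on $r$ or $t$.

For $n\ge n_0$, let $\Pi$ be the projector $\prod_{i\le-n}|\psi_i\rangle\langle\psi_i|$ conjugated by $e^{-\ii Ht}$. Let $\Pi'$ be the average of $V\Pi V^\dagger$ over Haar random $V$. Expanding each factor of $\Pi$ in Pauli matrices gives
\[
\|\Pi-\Pi'\|\le\varepsilon_n=C''(1+t)\gamma^{cn/7}.
\]
As an operator on the left half, $0\le\Pi'\le1$ has trace at most $4^n$. Its expectation in the evolved state is at least $1-\varepsilon_n$. At most $2\cdot4^n$ of its eigenvalues exceed $\frac12$, so the ordered Schmidt weights $\pi_k$ obey $\sum_{k>2\cdot4^n}\pi_k\le2\varepsilon_n$. Since $\sum_{n\ge n_0}\varepsilon_n\to0$, comparison with the weights $1/2k^2$ gives
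\[
S_1\le1+2\sum_k\pi_k\log_2k\le4n_0+3+o(1).
\]
This proves Theorem 3. $\square$

\emph{Discussion}
The decay $2^{-\xi\ln t}$ does not depend on the terms of the Hamiltonian commuting. It persists as a bound, sample by sample with high probability, for every perturbation that leaves most spins close to well localized l-bits. The disorder distribution enters only through the unit of time in Eq.~(\ref{TV}). For polarized product states, the lower bound on the rate is $\xi$ times the R\'enyi entropy per spin, as expected from the dephasing picture \cite{Nanduri}. Theorem 2 holds for every $\xi$ and needs no locality of $H_0$. It shows that a chain with random Ising tails, however weak, cannot both retain memory and scramble more slowly than $\ln t$.

The results have limits. Theorems 1 and 2 are unconditional inequalities, but Theorem 3 inherits LLA, which is unproved. We have not shown that $C_1$ approaches $1$ as $\gamma\to0$. The proofs need independent couplings at all distances, so they do not cover a strictly nearest-neighbor chain. The OTOC at finite temperature also remains open.

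\emph{Note}
Several ingredients are adapted from earlier work. The weight $e^{sN_z}$ follows Combes and Thomas \cite{CT}, and the complex shift is in the spirit of McBryan and Spencer \cite{MS}. The count of surviving configurations is a version, tolerant to errors, of the count in Ref.~\cite{Znidaric}. Treating a coupling as the variable conjugate to a time-integrated observable comes from counting statistics \cite{LLL}. The upper bound in Theorem 3 adapts the arguments of Refs.~\cite{KCA,Borgnia} to Eq.~(\ref{chain}). The new results are the lower bounds on scrambling.

\end{document}
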